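\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\sE}{\mathsf{E}}
\newcommand{\btheta}{\boldsymbol{\theta}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bZ}{\mathbf{Z}}

\title{A short proof of the Bahadur representation\\
under density ratio model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inference on quantiles under the density ratio model rests on the Bahadur
representation of Chen and Liu (2013) for empirical likelihood (EL)
quantiles. We give a short, self-contained proof. A linear adjustment of the
true weights bounds the Hellinger error of the fitted weights, without
differentiating the likelihood or studying the convergence of its maximum
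point. Doob's inequality then takes the place of the usual grid and
exponential bounds. Under the original assumptions, the remainder is shown
to equal a linearization error of the population distribution up to
$O_p(n^{-3/4})$. This gives the published rate, without its logarithmic
factor, under less smoothness than the published proof implicitly uses. An
example shows that continuity of the density, the assumption in the printed
statement, is not by itself sufficient for that rate.
\end{abstract}

\noindent\textit{AMS subject classifications.} Primary 62G20; secondary
62G30.

\noindent\textit{Key words and phrases.} Bahadur representation,
calibration, empirical likelihood, Hellinger distance.

\section{Introduction}\label{sec1}

When a product such as lumber is tested year after year, the data consist of
several samples from related populations. A quantile of one population can
then be estimated from all the samples together. To compare such estimates,
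one needs a linear approximation to each of them, and a Bahadur
representation supplies it.

For a single sample, the representation is due to \citet{Bah66}, and
\citet{Kie67} found the exact order of its remainder. The standard proof
applies Bernstein's inequality on a fine grid [\citet{Ser80}, Section 2.5].
\citet{Gho71} gave a much shorter argument for the weaker remainder
$o_p(n^{-1/2})$. \citet{CheChe00} treated quantiles based on empirical
likelihood [EL; \citet{Owe01}] with auxiliary information.

For several samples, the density ratio model (DRM) of \citet{And79} links the
distributions $G_0,\ldots,G_m$, with densities $g_0,\ldots,g_m$, through
\begin{equation}\label{DRM}
dG_k(x)=\exp\{\btheta_k^\tau\bq(x)\}\,dG_0(x),\qquad k=0,\ldots,m.
\end{equation}
Here $\bq$ is a given $\mathbb{R}^d$-valued function with first component
one, $\btheta_0=0$, and both $\btheta=(\btheta_1,\ldots,\btheta_m)$ and $G_0$
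are unknown. \citet{QinZha97} developed EL inference for this model, and
\citet{Zha00} applied it to quantiles in the two-sample case. The main result
of \citet[Theorem 3.1]{CheLiu13} states that the EL estimator $\hat\xi_r$ of
the $\alpha$-quantile $\xi_r$ of $G_r$ satisfies
\begin{equation}\label{CL}
\hat\xi_r=\xi_r+\{\alpha-\hat G_r(\xi_r)\}/g_r(\xi_r)+O_p(b_n),
\qquad b_n=n^{-3/4}(\log n)^{1/2},
\end{equation}
where $\hat G_r$ is the fitted distribution and $n$ is the total sample size.
Later versions cover clustered data [\citet{Cheetal21}], estimating equations
[\citet{YuaLiWu21}] and unbalanced samples [\citet{ZhaChe23}].

The proof of Chen and Liu first obtains the root-$n$ rate of the estimator
$\hat{\btheta}$ from a quadratic expansion of the likelihood, the central
limit theorem and a convexity argument. It then derives a global and a local
bound for $\hat G_r-G_r$. Each needs a mean value estimate for the fitted
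weights. The local bound also needs the grid argument, for which the reader
is referred to Lemma 2.5.4E of \citet{Ser80}.

Our proof needs none of these steps. We write down an array of weights that
is close to the true one and has the same sufficient statistics as the data.
Maximizing the likelihood amounts to minimizing a divergence from this array,
so the fitted weights are close to it as well. This leads to one estimate: on
an interval of probability $p$, the error of $\hat G_r$ is
$O_p(\sqrt{p/n}+1/n)$. The case $p=1$ locates $\hat\xi_r$, and the case
$p\asymp n^{-1/2}$ gives the representation. The only probabilistic tools are
the law of large numbers and the inequalities of Markov, Jensen and Doob. The
factor $(\log n)^{1/2}$ does not arise, and second moments replace
exponential moments.

The printed statement requires one correction. It assumes of $g_r$ only that
it is positive and continuous at $\xi_r$, and under this assumption
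(\ref{CL}) can fail. The last step of the original proof linearizes $G_r$ with
error $O_p(n^{-1})$, which is valid for a Lipschitz density but not for every
continuous one. We keep the printed assumptions and display the linearization
error explicitly. It follows that (\ref{CL}) holds exactly when this error is
$O_p(b_n)$. This includes every case in which the original step is valid.

Section~\ref{sec2} introduces the EL weights and bounds their error.
Section~\ref{sec3} states the representation, and Section~\ref{sec4} shows
how much smoothness it requires. All proofs are in the Appendix.

\section{Empirical likelihood under DRM}\label{sec2}

Pool the samples as $x_1,\ldots,x_n$. Let $y_{ik}=1$ if $x_i$ belongs to the
$k$th sample and $y_{ik}=0$ otherwise; these labels are nonrandom. Write $n_k$
for the size of the $k$th sample, $\rho_k=n_k/n$ and $\bq_i=\bq(x_i)$. Sums
run over $1\le i\le n$ and $0\le k\le m$. Put
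\[
h(x;\btheta)=\sum_k\rho_k\exp\{\btheta_k^\tau\bq(x)\},\qquad
h_k(x;\btheta)=\rho_k\exp\{\btheta_k^\tau\bq(x)\}/h(x;\btheta),
\]
so that the $h_k$ are positive and add up to one. As in \citet{CheLiu13}, the
maximum EL estimator $\hat{\btheta}$ is a maximum point of the dual
likelihood [\citet{KezLeo08}]
\[
\ell_n(\btheta)=\sum_{i,k}y_{ik}\btheta_k^\tau\bq_i-\sum_i\log h(x_i;\btheta).
\]
We set $\hat{\btheta}=0$ if there is no maximum point. With $\btheta^*$
denoting the true parameter, the true and the fitted weights are
\[
h_{ik}=h_k(x_i;\btheta^*),\qquad \hat h_{ik}=h_k(x_i;\hat{\btheta}).
\]
The model gives $\sum_k n_k\,dG_k=n\,h(\cdot\,;\btheta^*)\,dG_0$. Hence, for
every $G_k$-integrable $f$,
\begin{equation}\label{mean}
\sE\sum_i h_{ik}f(x_i)=n_k\int f\,dG_k=\sE\sum_i y_{ik}f(x_i).
\end{equation}

\begin{theorem}\label{weights}
Let the data be $m+1$ independent random samples from distributions
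satisfying (\ref{DRM}), and let $n\to\infty$ with each $\rho_k$ bounded away
from zero. Suppose that the components of $\bq$ are linearly independent
under $G_0$ and that $\int\|\bq\|^2\,dG_k<\infty$ for $k=1,\ldots,m$.

Then $\ell_n$ attains its maximum with probability tending to one, and
\[
D_n=\biggl\{\sum_{i,k}\bigl(\hat h_{ik}^{1/2}-h_{ik}^{1/2}\bigr)^2
\biggr\}^{1/2}=O_p(1).
\]
\end{theorem}

These conditions follow from those of Chen and Liu. They assume that
$\int h(x;\btheta)\,dG_0<\infty$ for $\btheta$ near $\btheta^*$, so that $\bq$
has a moment generating function near zero under each of $G_1,\ldots,G_m$.
Linear independence means that no nontrivial linear combination vanishes
$G_0$-almost surely. It costs nothing, since deleting a redundant component
leaves the weights unchanged.

The proof, in Appendix~\ref{appa1}, combines several classical ideas.
Positive arrays with the observed sufficient statistics underlie the
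criterion of \citet{Hab73} for the existence of maximum likelihood estimates
in log-linear models. Our array is a linear calibration in the sense of
\citet{DevSar92}. Reading the likelihood as a divergence is part of the
geometry studied by \citet{Csi75}. We are not aware of an earlier use of this
combination for the Bahadur representation.

\section{Bahadur representation}\label{sec3}

Fix $r\in\{0,\ldots,m\}$ and $\alpha\in(0,1)$. We use one symbol for a measure
and its distribution function. The fitted distribution, the population
quantile and the EL quantile are
\begin{gather*}
\hat G_r(B)=n_r^{-1}\sum_i\hat h_{ir}I(x_i\in B),\\
\xi_r=\inf\{x:G_r(x)\ge\alpha\},\qquad
\hat\xi_r=\inf\{x:\hat G_r(x)\ge\alpha\}.
\end{gather*}
When $G_r$ has a positive derivative $g_r(\xi_r)$ at $\xi_r$, define the
Bahadur remainder and the linearization error by
\begin{align*}
R_{n,r}&=\hat\xi_r-\xi_r-\{\alpha-\hat G_r(\xi_r)\}/g_r(\xi_r),\\
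T_r(t)&=G_r(\xi_r+t)-G_r(\xi_r)-g_r(\xi_r)t.
\end{align*}

\begin{theorem}\label{bahadur}
In addition to the conditions of Theorem~\ref{weights}, suppose that $G_r$ is
continuous and has a positive derivative $g_r(\xi_r)$ at $\xi_r$. Then
$\hat\xi_r-\xi_r=O_p(n^{-1/2})$ and
\begin{equation}\label{bhrep}
R_{n,r}=-T_r(\hat\xi_r-\xi_r)/g_r(\xi_r)+O_p(n^{-3/4}).
\end{equation}
In particular:
\begin{enumerate}
\item[\textup{(a)}] $R_{n,r}=o_p(n^{-1/2})$.
\item[\textup{(b)}] Representation (\ref{CL}) holds if and only if
$T_r(\hat\xi_r-\xi_r)=O_p(b_n)$. This is the case whenever
$T_r(t)=O(|t|^{3/2}\{\log(1/|t|)\}^{1/2})$ as $t\to0$.
\item[\textup{(c)}] If $T_r(t)=O(|t|^{3/2})$ as $t\to0$, then
\[
\hat\xi_r=\xi_r+\{\alpha-\hat G_r(\xi_r)\}/g_r(\xi_r)+O_p(n^{-3/4}).
\]
\end{enumerate}
\end{theorem}

The hypothesis on $G_r$ holds when it has a density that is positive and
continuous at $\xi_r$. Thus (\ref{bhrep}) is valid under the assumptions
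printed by Chen and Liu. Part (c) applies when
$g_r(\xi_r+t)-g_r(\xi_r)=O(|t|^{1/2})$, and hence when $g_r$ is Lipschitz or
differentiable at $\xi_r$. Its rate cannot be improved in general. Indeed, for
$\bq\equiv1$ the EL quantile is the pooled sample quantile, whose remainder
for a smooth density has exact order $n^{-3/4}$ in probability
[\citet{Kie67}].

Appendix~\ref{appa2} contains the proof. It uses the standard symmetrization
device [\citet{VaaWel96}, Section 2.3], and it works on the probability scale
until the last step. The latter is a familiar way to isolate smoothness
assumptions for sample quantiles; see \citet{HaaTac79}.

\section{Smoothness of the density}\label{sec4}

By Theorem~\ref{bahadur}(b), a modulus of continuity
$\{t\log(1/t)\}^{1/2}$ for $g_r$ at $\xi_r$ suffices for (\ref{CL}). The next
result shows that no modulus of larger order does.

\begin{theorem}\label{example}
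Let $\omega$ be continuous and increasing on $[0,1]$, with $\omega(0)=0$ and
$\omega(t)/t^{1/2}\to\infty$ as $t\downarrow0$. Take $m=1$, $n_0=n_1$,
$\bq(x)=(1,x)^\tau$, $\alpha=1/2$ and
\[
g_0(x)=g_1(x)=\kappa\{1+\omega(|x|)\},\qquad |x|\le1,
\]
where $\kappa$ is the normalizing constant. Put
$\gamma_n=n^{-1/2}\omega(n^{-1/2})$. Then $R_{n,0}$ and $R_{n,1}$ are not
both $o_p(\gamma_n)$.
\end{theorem}

These populations satisfy every printed assumption of Theorem 3.1 of
\citet{CheLiu13}, with $\btheta^*=0$. If
$\omega(t)/\{t\log(1/t)\}^{1/2}\to\infty$, then $b_n=o(\gamma_n)$, and
(\ref{CL}) fails. For instance, $\omega(t)=t^{1/4}$ gives $\gamma_n=n^{-5/8}$.
The limiting distributions and the efficiency comparison that Chen and Liu
derive from the representation are unaffected, because they need only
Theorem~\ref{bahadur}(a).

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{subsection}{0}
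\setcounter{equation}{0}
\setcounter{lemma}{0}

\subsection{Proof of Theorem \ref{weights}}\label{appa1}

We first adjust the $h_{ik}$ so that they reproduce the statistics
$\sum_i y_{ik}\bq_i$. The discrepancies to be removed are
\[
\bZ_k=\sum_i(y_{ik}-h_{ik})\bq_i,\qquad\text{with}\quad\sum_k\bZ_k=0.
\]
For $k\ge1$, the summands of $\bZ_k$ are independent and $\sE\bZ_k=0$ by
(\ref{mean}). Since $(y_{ik}-h_{ik})^2\le y_{ik}+h_{ik}$, a second use of
(\ref{mean}) gives $\sE\|\bZ_k\|^2\le2n_k\int\|\bq\|^2\,dG_k$. Hence
$\bZ_k=O_p(n^{1/2})$ for $k\ge1$, and so also for $k=0$.

Let $c=\max_k\|\btheta_k^*\|$, and put
\[
w(x)=e^{-(2c+1)\|\bq(x)\|},\qquad \bA=\sum_i w(x_i)\bq_i\bq_i^\tau .
\]
The function $w\bq\bq^\tau$ is bounded, and $\int w\bq\bq^\tau\,dG_0$ is
positive definite. All terms of $\bA$ are nonnegative definite. The law of
large numbers for the sample from $G_0$ therefore shows that $\bA$ is
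invertible with probability tending to one and $\|\bA^{-1}\|=O_p(n^{-1})$.
Define
\[
a_{ik}=h_{ik}+w(x_i)\bq_i^\tau\bA^{-1}\bZ_k .
\]
By construction,
\begin{equation}\label{match}
\sum_k a_{ik}=1,\qquad \sum_i a_{ik}\bq_i=\sum_i y_{ik}\bq_i .
\end{equation}
Moreover, $w(x_i)\|\bq_i\|\le e^{-2c\|\bq_i\|}\le h_{ik}/\rho_k$, so that
\begin{equation}\label{close}
|a_{ik}-h_{ik}|\le\varepsilon_n h_{ik},\qquad
\varepsilon_n=\max_k\|\bA^{-1}\bZ_k\|/\rho_k=O_p(n^{-1/2}).
\end{equation}

The rest of the proof is deterministic. We work on the event that $\bA$ is
invertible and $\varepsilon_n<1$, whose probability tends to one. There every
$a_{ik}$ is positive, and (\ref{match}) gives
\[
K(\btheta):=\sum_{i,k}a_{ik}\log\frac{a_{ik}}{h_k(x_i;\btheta)}
=\sum_{i,k}a_{ik}\log\frac{a_{ik}}{\rho_k}-\ell_n(\btheta).
\]
Thus maximizing $\ell_n$ is the same as minimizing $K$.

On the closed set $\{\btheta:K(\btheta)\le K(\btheta^*)\}$, each of the
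nonnegative terms $-a_{ik}\log h_k(x_i;\btheta)$ is bounded. Hence so is each
$\btheta_k^\tau\bq_i=\log[\rho_0h_k(x_i;\btheta)/\{\rho_kh_0(x_i;\btheta)\}]$.
The $\bq_i$ span $\mathbb{R}^d$ because $\bA$ is invertible. The set is
therefore compact, and the minimum is attained.

For positive arrays $u$ and $v$ with equal totals,
\[
\sum\bigl(u^{1/2}-v^{1/2}\bigr)^2\le\sum u\log(u/v)\le\sum(u-v)^2/v .
\]
These well-known inequalities follow from $\log t\le t-1$, taken at
$t=(v/u)^{1/2}$ and at $t=u/v$. Together with (\ref{close}), they show that
for both $\btheta=\hat{\btheta}$ and $\btheta=\btheta^*$,
\[
\sum_{i,k}\bigl\{a_{ik}^{1/2}-h_k(x_i;\btheta)^{1/2}\bigr\}^2
\le K(\btheta)\le K(\btheta^*)
\le\sum_{i,k}\frac{(a_{ik}-h_{ik})^2}{h_{ik}}\le n\varepsilon_n^2 .
\]
The triangle inequality now gives $D_n\le2n^{1/2}\varepsilon_n=O_p(1)$.
\qed

\subsection{Proof of Theorem \ref{bahadur}}\label{appa2}

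One lemma provides both the global and the local bound.

\begin{lemma}\label{osc}
Assume the conditions of Theorem~\ref{weights}. Let $J_n$ be nonrandom
intervals, $p_n=G_r(J_n)$ and $B_x=J_n\cap(-\infty,x]$. Then
\[
\sup_x|\hat G_r(B_x)-G_r(B_x)|=O_p\bigl\{(p_n/n)^{1/2}+n^{-1}\bigr\}.
\]
\end{lemma}

\begin{proof}
Following Chen and Liu, we pass through the measure with the true weights,
$\tilde G_r(B)=n_r^{-1}\sum_i h_{ir}I(x_i\in B)$. Its mean is $G_r(B)$ by
(\ref{mean}). The triangle inequality for the Euclidean norm gives, for every
set $B$,
\[
|\hat G_r(B)^{1/2}-\tilde G_r(B)^{1/2}|\le D_n/n_r^{1/2}.
\]
Therefore
\[
\sup_x|\hat G_r(B_x)-\tilde G_r(B_x)|
\le2D_n\{\tilde G_r(J_n)/n_r\}^{1/2}+D_n^2/n_r .
\]
This has the required order, since $D_n=O_p(1)$ and, by Markov's inequality,
$\tilde G_r(J_n)=O_p(p_n)$.

To compare $\tilde G_r$ with $G_r$, let
$f_x(z)=h_r(z;\btheta^*)I(z\in B_x)$. Take an independent copy $(x_i')$ of the
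data and independent fair signs $s_i$. By Jensen's inequality and the
exchangeability of $x_i$ and $x_i'$,
\begin{align*}
n_r^2\,\sE\sup_x\{\tilde G_r(B_x)-G_r(B_x)\}^2
&\le\sE\sup_x\Bigl[\sum_i s_i\{f_x(x_i)-f_x(x_i')\}\Bigr]^2\\
&\le4\,\sE\sup_x\Bigl\{\sum_i s_if_x(x_i)\Bigr\}^2 .
\end{align*}
Condition on the data and arrange the $x_i$ in increasing order. For every
$x$, the last sum is then a partial sum $S_j$ of the independent mean-zero
variables $s_ih_{ir}I(x_i\in J_n)$. For such sums, Doob's inequality states
that $\sE\max_{j\le n}S_j^2\le4\,\sE S_n^2$ [\citet{Doo53}, Chapter VII]. As
$h_{ir}^2\le h_{ir}$, the right-hand side above is at most
\[
16\,\sE\sum_i h_{ir}I(x_i\in J_n)=16\,n_rp_n .
\]
Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bahadur}]
We drop the subscript $r$ and put $\Delta=\hat G-G$. Lemma~\ref{osc} with
$J_n=\mathbb{R}$ gives $\sup_x|\Delta(x)|=O_p(n^{-1/2})$. In particular, with
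probability tending to one, $\hat\xi$ is finite and
$\hat G(\hat\xi-)\le\alpha\le\hat G(\hat\xi)$. Since $G$ is continuous, this
says that
\begin{equation}\label{sandwich}
\Delta(\hat\xi-)\le\alpha-G(\hat\xi)\le\Delta(\hat\xi).
\end{equation}
Hence $G(\hat\xi)-\alpha=O_p(n^{-1/2})$. Because $G$ is monotone,
$G(\xi)=\alpha$ and $G'(\xi)>0$, it follows that
$\hat\xi-\xi=O_p(n^{-1/2})$.

Now fix $M>0$ and take $J_n=\{x:|G(x)-\alpha|<Mn^{-1/2}\}$. This is an open
interval containing $\xi$, with $p_n\le2Mn^{-1/2}$. For $x\in J_n$ we have
$\Delta(x)-\Delta(\xi)=\Delta(B_x)-\Delta(B_\xi)$. On the event
$\hat\xi\in J_n$, (\ref{sandwich}) and Lemma~\ref{osc} therefore give
\[
|\alpha-G(\hat\xi)-\Delta(\xi)|
\le\sup_{x\in J_n}|\Delta(x)-\Delta(\xi)|=O_p(n^{-3/4}).
\]
By the first paragraph, $\limsup_nP(\hat\xi\notin J_n)\to0$ as $M\to\infty$.
Thus
\[
G(\hat\xi)-\alpha=\alpha-\hat G(\xi)+O_p(n^{-3/4}).
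\]
The left-hand side equals $g(\xi)(\hat\xi-\xi)+T(\hat\xi-\xi)$, which proves
(\ref{bhrep}).

The equivalence in (b) follows because $n^{-3/4}=o(b_n)$. The other claims
follow on inserting $\hat\xi-\xi=O_p(n^{-1/2})$ into $T(t)=o(|t|)$ for (a),
and into the assumed bounds on $T$ for (b) and (c).
\end{proof}

\subsection{Proof of Theorem \ref{example}}\label{appa3}

Here $\xi_r=0$, $g_r(0)=\kappa$ and
\[
|T_r(t)|=\kappa\int_0^{|t|}\omega(u)\,du\ge\kappa\gamma_n
\qquad\text{for }2n^{-1/2}\le|t|\le1 .
\]
Suppose that $R_{n,r}=o_p(\gamma_n)$ for $r=0,1$. Since
$n^{-3/4}=o(\gamma_n)$, (\ref{bhrep}) gives $T_r(\hat\xi_r)=o_p(\gamma_n)$.
A finite $\hat\xi_r$ is an observation and so lies in $[-1,1]$. Hence, with
probability tending to one, $|\hat\xi_r|<2n^{-1/2}$ and
\[
|\hat G_r(0)-1/2|=\kappa|\hat\xi_r-R_{n,r}|\le3\kappa n^{-1/2},
\qquad r=0,1 .
\]
Because $\hat h_{i0}+\hat h_{i1}=1$ and $n_0=n_1$, the average
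$(\hat G_0+\hat G_1)/2$ is the empirical distribution $F_n$ of the pooled
data. Thus $P\{n^{1/2}|F_n(0)-1/2|\le3\kappa\}\to1$. But $nF_n(0)$ is binomial
with parameters $n$ and $1/2$, so this contradicts the central limit theorem.
\qed

\end{document}
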